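\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Limits on Geometric Phases and Holonomic Gates from the Bargmann Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pati, Vedral and Sj\"oqvist have shown how the Bargmann angle weights the geometric and dynamical phases of a pure state, and have deduced a speed limit for the geometric phase. Here we obtain the sharp form of this limit, for a subspace of any dimension and for open as well as closed paths. Suppose that the energy uncertainty and the largest Bargmann angle obey given time-dependent bounds. With enough auxiliary levels, a non-Abelian holonomy can be generated if and only if none of its eigenphases exceeds the largest geometric phase available to one qubit under the same bounds. This gives in closed form the minimum duration of every holonomic gate whose geometric phase fraction stays below a value $f$. For the Hadamard, CNOT and Toffoli gates it is $\pi\hbar/(\Delta H\sqrt f)$, larger than the isoholonomic bound by the factor $1/\sqrt f$. We also find the shortest Fubini-Study length of each gate for all sufficiently small $f$.
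\end{abstract}

\maketitle

\section{Introduction}

A quantum state keeps a record of its path in the form of a geometric phase \cite{pancha,berry,aa}, which can be defined even when the path does not close \cite{sb,ms,pati}. For an evolving subspace the record is a unitary matrix, the non-Abelian holonomy \cite{wz,anandan}, and this too extends to open paths \cite{mosta,kult}. Holonomic quantum computation uses these matrices as gates \cite{zr,nhqc}. To produce one, the computational states must spend some time in auxiliary levels, which are often short lived. Both the duration of the gate and the population of these levels therefore matter, and many schemes have been designed to reduce them \cite{xts,review}.

The duration alone is well studied. Montgomery asked for the shortest loop with a prescribed holonomy \cite{mont}, and its extremals were analysed in Ref.~\cite{tnh}. H\"ornedal and S\"onnerborn proved that a cyclic phase $\gamma$ requires $\int\Delta H\,dt\ge\hbar\sqrt{\gamma(2\pi-\gamma)}$ \cite{hs}. S\"onnerborn extended this isoholonomic inequality to gates and attained it by driving two-level systems in parallel \cite{son1,son2}. An operator-norm version appears in Ref.~\cite{hh}, and bounds in terms of curvature flux in Ref.~\cite{igo}. These results place no restriction on how far the system moves from its starting point.

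That distance is central to the work of Pati, Vedral and Sj\"oqvist \cite{pvs}. Write $|\langle\Psi(0)|\Psi(t)\rangle|=\cos\theta$, so that $2\theta$ is their Bargmann angle $S_0$. For a pure state and a constant Hamiltonian they obtain
\begin{gather}
d\Phi_G=\sin^2\theta\,(d\Phi-d\bar\Phi),\label{law}\\
|\Phi_G(T)|\le\frac{\Delta H}{\hbar}\int_0^T\tan\theta\,dt.\label{pvs}
\end{gather}
Here $\Phi$ is the total phase and $\bar\Phi$ is the phase of the component orthogonal to the initial state. They call $f_g=\sin^2\theta$ the geometric phase fraction and propose it as a figure of merit for gates. However, both relations concern a single state, and no evolution with a nonzero phase attains the bound (\ref{pvs}). Which holonomies can actually be generated, given the energy uncertainty and the Bargmann angle at each instant?

In this Letter we answer this question exactly. The attainable holonomies are those whose eigenphases lie in an interval determined by a single qubit. The proof compares the qubit with a twisted version of the holonomy, whose eigenphases obey a scalar differential inequality. There are three consequences. (i) Speed limits: the bound (\ref{pvs}) is replaced by one that is attained, for arbitrary driving and in every dimension. (ii) Quantum control: noncommuting controls give no advantage for any cost that increases with the energy uncertainty and the fraction. (iii) Holonomic gates: the minimum time at a given peak fraction has a closed form, which exceeds the isoholonomic bound by an arbitrarily large factor.

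\section{The Main Result}

We first describe the geometry of an evolving subspace. Let $\Psi(t)$ be an $N\times n$ matrix with orthonormal columns that obeys $i\hbar\dot\Psi=H(t)\Psi$, where $H(t)$ is bounded and measurable. Put $\Psi_0=\Psi(0)$ and $P=\Psi\Psi^\dagger$. The remaining $N-n$ dimensions are the auxiliary levels. With $\|\cdot\|$ the operator norm, define
\begin{equation}
\Delta H=\|(1-P)HP\|.
\end{equation}
For $n=1$ this is the usual energy uncertainty. In general it is at most the largest energy uncertainty of a state in the subspace. Relations between derivatives are understood to hold almost everywhere.

We factor $\Psi=VD$, where the dynamical factor solves $i\hbar\dot D=D\Psi^\dagger H\Psi$ with $D(0)=1$. The frame $V$ is then parallel transported:
\begin{equation}
V^\dagger\dot V=0,\qquad\|\dot V\|=\Delta H/\hbar.
\end{equation}
Its overlap with the initial frame has the polar decomposition
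\begin{equation}
M=\Psi_0^\dagger V=\Gamma|M|,\qquad|M|=\sqrt{M^\dagger M}.
\end{equation}
The eigenvalues of $|M|$ are $\cos\theta_j$, with $\theta\equiv\theta_1\ge\dots\ge\theta_n\ge0$. Dropping the factor of two, we call the $\theta_j$ the Bargmann angles, and we assume $\theta<\pi/2$ throughout.

The unitary $\Gamma$ is the open-path holonomy of Ref.~\cite{kult}. If $\theta(T)=0$, the evolution is cyclic and $\Gamma(T)$ is the holonomic gate. We fix the eigenphases $\gamma_j$ of $\Gamma$ by requiring that they add up to the continuously accumulated value of $\arg\det\Gamma$ and that no two differ by more than $2\pi$. This determines them up to order, and for $n=1$ it gives $\gamma_1=\Phi_G$.

The main theorem rests on three lemmas, which are proved in the Appendix. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\medskip\noindent
{\bf Lemma 1:} For any parallel frame,
\begin{equation}
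\dot M=\sqrt{1-MM^\dagger}\;C,\label{Mdot}
\end{equation}
where $\|C\|\le\|\dot V\|$ and $\|C\|_2\le\|\dot V\|_2$. Each $\theta_j$ is Lipschitz, with $|\dot\theta_j|\le\|\dot V\|$.

\medskip
For $n=1$, Eq.~(\ref{Mdot}) gives
\begin{equation}
|\dot\Phi_G|\le\tan\theta\,\sqrt{\|\dot V\|^2-\dot\theta^2}.\label{single}
\end{equation}
For $n>1$ this inequality is false, as we show below. We therefore introduce, for real $p$ with $|p|<\cos\theta$, the twisted holonomy
\begin{equation}
W=\Gamma\exp\!\big[\,i\arcsin(p|M|^{-1})\big].\label{W}
\end{equation}
It reduces to $\Gamma$ at $p=0$.

\medskip\noindent
{\bf Lemma 2:} (i) Use a time variable $\tau$ in which $\|\dot V\|\le1$. Suppose that $p=\dot u$, where $u=\omega^{-1}\sin(\omega\tau+\chi_0)>0$ and $\omega\ge1$, and that $|p|<\cos\theta$. Then
\begin{equation}
-iW^\dagger\dot W\le-\sqrt{\omega^2-1}.
\end{equation}
(ii) At fixed $M$, one has $-iW^\dagger\partial_pW=(M^\dagger M-p^2)^{-1/2}$.

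\medskip\noindent
{\bf Lemma 3:} Let $\theta:[0,L]\to[0,\pi/2)$ be Lipschitz with $|\dot\theta|\le1$. For every small $\delta>0$ there is a Lipschitz function $r$ with $|\dot r|\le1$ and $0<r\le\theta+2\delta$, such that $u=\sin r$ and $p=\dot u$ have the following properties.
(i) The interval splits into finitely many arcs, on each of which $u=\omega^{-1}\sin(\omega\tau+\chi_0)$ for some $\omega\ge1$ and $\chi_0$.
(ii) With the convention $p(0^-)=p(L^+)=0$, every jump of $p$ is upward and occurs at a point where $r=\theta+\delta$.
(iii) Everywhere $|p|\le\cos(\theta+\delta)$.

\medskip\noindent
{\bf Theorem 1} (Attainable Holonomies): Let $v(t)\ge0$ be bounded and measurable, and let $\vartheta(t)\in[0,\pi/2)$ be continuous on $[0,T]$. Define
\begin{equation}
\Phi_*=\max_r\int_0^T\tan r\,\sqrt{v^2-\dot r^2}\,dt,\label{star}
\end{equation}
where $r$ ranges over Lipschitz functions with $r(0)=0$, $0\le r\le\vartheta$ and $|\dot r|\le v$.

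(a) For all $n$ and $N$, every evolution with $\Delta H\le\hbar v$ and $\theta\le\vartheta$ satisfies $|\gamma_j(T)|\le\Phi_*$ for all $j$.

(b) Conversely, every unitary with eigenvalues $e^{i\gamma_j}$, $|\gamma_j|\le\Phi_*$, is the holonomy of such an evolution, provided there is one auxiliary level for each nonzero $\gamma_j$. The Hamiltonian can be chosen with $PHP=0$ and $\|H\|\le\hbar v$.

\medskip\noindent
{\bf Proof:} The maximum exists, because the admissible functions form a uniformly compact set and the integrand is continuous in $r$ and concave in $\dot r$.

(a) Take $\tau=\int_0^tv\,dt'\in[0,L]$ as the time. Since $V$ is constant whenever $\tau$ is, it is a parallel frame as a function of $\tau$, with $\|\dot V\|\le1$. By Lemma 1, we may apply Lemma 3 to $\theta(\tau)$.

Follow the graph of the resulting function $p$ in the $(\tau,p)$ plane, filling each jump with a vertical segment. By Lemma 3(iii), $W$ is defined along this path. It starts at $W=1$ and ends at $W=\Gamma(T)$. With $\alpha=\arcsin(p/\cos r)$, we claim that
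\begin{equation}
-iW^\dagger dW\le d\alpha+\tan r\,\sqrt{1-\dot r^2}\,d\tau\label{key}
\end{equation}
along the whole path.

On a vertical segment, $p$ increases and $|M|\ge\cos\theta\ge\cos r$. Lemma 2(ii) then bounds the left side by $(\cos^2r-p^2)^{-1/2}dp=d\alpha$.

On an arc, put $k=\sqrt{\omega^2-1}$. Then $e^{i\alpha}\cos r=ku+ip$ and $u\dot p-p^2=-1$, so that
\begin{equation}
\dot\alpha=-\frac{k}{\cos^2r},\qquad\tan r\,\sqrt{1-\dot r^2}=\frac{k\sin^2r}{\cos^2r}.
\end{equation}
The right side of Eq.~(\ref{key}) is thus $-k\,d\tau$, and Lemma 2(i) proves the claim.

An upper bound on $-iW^\dagger dW$ limits the growth of the eigenphases of $W$ (see Appendix). Since $\alpha$ vanishes at both ends, these can be followed continuously from zero to final values no larger than
\begin{equation}
J[r]=\int_0^L\tan r\,\sqrt{1-\dot r^2}\,d\tau.
\end{equation}
By Eq.~(\ref{W}), the final values add up to the accumulated $\arg\det\Gamma$. If two of them differ by more than $2\pi$, lower the larger and raise the smaller by $2\pi$. This preserves the sum and does not increase the maximum. After finitely many steps we reach the $\gamma_j$, so $\gamma_j(T)\le J[r]$.

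The function $\tilde r=\max(r-2\delta,0)$ lies below $\theta$ and vanishes at $\tau=0$. Expressed in the original time, it is admissible in Eq.~(\ref{star}). Where $r>2\delta$, the integrands of $J[r]$ and $J[\tilde r]$ differ by at most $2\delta\sec^2(\max\theta+2\delta)$, and elsewhere by at most $\tan2\delta$. Hence $J[r]\le\Phi_*+O(\delta)$, and $\delta\to0$ gives $\gamma_j(T)\le\Phi_*$. The complex conjugate evolution gives $\gamma_j(T)\ge-\Phi_*$.

(b) As in Ref.~\cite{son2}, we pair each eigenvector $|j\rangle$ that has $\gamma_j\ne0$ with its own auxiliary level $|e_j\rangle$, and leave the other eigenvectors at rest. Let $r$ attain the maximum (\ref{star}), and put $y_j=(\gamma_j/\Phi_*)\sqrt{v^2-\dot r^2}$. Define
\begin{equation}
|\psi_j\rangle=e^{i\phi_j}\cos r\,|j\rangle+e^{i\bar\phi_j}\sin r\,|e_j\rangle,
\end{equation}
where $\phi_j=\int_0^ty_j\tan r\,dt'$, and $\bar\phi_j$ is any primitive of $-y_j\cot r$ on each interval where $r>0$. The second term tends to zero as $r\to0$, so $\psi_j$ is continuous. It is Lipschitz, with
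\begin{equation}
\langle\psi_j|\dot\psi_j\rangle=0,\qquad\|\dot\psi_j\|^2\le\dot r^2+y_j^2\le v^2.
\end{equation}
These states move in mutually orthogonal planes. They are generated by $H=i\hbar\sum_j(|\dot\psi_j\rangle\langle\psi_j|-|\psi_j\rangle\langle\dot\psi_j|)$, which has $PHP=0$ and $\|H\|\le\hbar v$. Finally, $\theta\le r\le\vartheta$ and $\phi_j(T)=\gamma_j$. \hfill$\square$

\medskip
Interpretation of the theorem: By Eq.~(\ref{single}) and part (b), $\Phi_*$ is the largest geometric phase that one qubit can acquire under the given bounds. The content of part (a) is that no subspace can do better. Cyclic evolutions are included by taking $\vartheta(T)=0$.

For $n\ge2$ and $N\ge n+2$, the bound remains sharp when the history of $\theta$ is prescribed exactly. One state follows the optimal $r$, while a second makes a real rotation through the prescribed angle $\theta(t)$ into another auxiliary level.

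Comparison with the earlier bound: Taking $\vartheta=\theta$ and $v=\Delta H/\hbar$ gives
\begin{equation}
|\gamma_j(T)|\le\Phi_*\le\frac1\hbar\int_0^T\Delta H\tan\theta\,dt.
\end{equation}
This extends Eq.~(\ref{pvs}) to subspaces and to time-dependent Hamiltonians. The second inequality is strict unless $\theta\equiv0$, since equality would force $r=\theta$ and $\dot r=0$.

The gap can be arbitrarily large. Take unit speed and the history $\theta=\min(t,L-t)$, with $L<\pi$. Equation (\ref{pvs}) gives $-2\ln\cos(L/2)$, which diverges as $L\to\pi$. The exact value, obtained in the proof of Theorem 3 below, is $\Phi_*=\pi-\sqrt{\pi^2-L^2}<\pi$. A single state with this history acquires no phase at all, whereas a subspace can acquire $\Phi_*$. This is the promised failure of Eq.~(\ref{single}) for $n>1$.

\section{Geometric Phase Fraction}

We now extend the local law (\ref{law}) to subspaces. Let $U=\Gamma D$ be the total phase factor. The cosine-sine decomposition of the frame reads
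\begin{equation}
\Psi=\Psi_0U\cos\Theta+\bar\Psi\sin\Theta,
\end{equation}
where $\Theta$ is Hermitian with eigenvalues $\theta_j$, and $\bar\Psi$ is a frame orthogonal to $\Psi_0$. Unused levels may be added to accommodate $\bar\Psi$. The phase increments are the Hermitian matrices
\begin{gather*}
d\Phi=-iU^\dagger dU,\qquad d\bar\Phi=-i\bar\Psi^\dagger d\bar\Psi,\\
d\Phi_D=-i\Psi^\dagger d\Psi,\qquad d\Phi_G=-iD^\dagger\Gamma^\dagger d\Gamma\,D,
\end{gather*}
and they obey $d\Phi=d\Phi_D+d\Phi_G$. Let the unitary $E$ diagonalize $\Theta$. The rotation of the principal axes within the initial subspace is described by $d\xi=-i(UE)^\dagger d(UE)$.

\medskip\noindent
{\bf Theorem 2} (Fractional Contributions): Wherever these factors are differentiable, one has, in the eigenbasis of $\Theta$,
\begin{align}
(d\Phi_G)_{jk}={}&\sin\theta_j\sin\theta_k\,(d\Phi-d\bar\Phi)_{jk}\nonumber\\
&+2\sin^2\frac{\theta_j-\theta_k}{2}\,d\xi_{jk}.\label{nalaw}
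\end{align}

\medskip
The short proof is in the Appendix. On the diagonal we recover Eq.~(\ref{law}) for each principal axis. The second term has no counterpart for a single state. Because of it, a dark state with $\theta_k=0$ can be rotated while it is still inside the initial subspace. The pure-state law therefore cannot be applied to each eigenvector of the holonomy separately.

Theorem 1 shows that one number per instant nevertheless suffices, namely
\begin{equation}
f_g(t)=\sin^2\theta(t).
\end{equation}
We take this as the geometric phase fraction of a subspace. It is the largest population that any input state has in the auxiliary levels.

Given any evolution, apply part (a) with $\vartheta=\theta$ and $v=\Delta H/\hbar$, and then apply part (b). The result is a set of independent two-level evolutions with the same holonomy, whose $\Delta H$ and $f_g$ are no larger at any instant. With enough auxiliary levels, the optimization of any cost that increases with these two functions thus reduces to a single qubit. Examples are the peak of $f_g$, its time average, and the average of $\tan\theta$ used in Ref.~\cite{pvs}.

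We can also say how much of a gate must be dynamical. Let $\gamma_{\rm tot}\le\pi$ be the largest modulus of a principal eigenphase of $U(T)$. This is a bi-invariant distance from the identity, so the triangle inequality for $U=\Gamma D$ gives
\begin{equation}
\frac1\hbar\int_0^T\|PHP\|\,dt\ge\max(\gamma_{\rm tot}-\Phi_*,0).
\end{equation}
Equality is reached by adding terms proportional to $|\psi_j\rangle\langle\psi_j|$ to the Hamiltonian of part (b). In particular, a gate can be purely geometric with an arbitrarily small fraction, given enough time. What the fraction controls is the rate at which holonomy can be generated.

\section{Quantum Speed Limit and Geometric Phase}

We now solve the problem for a constant ceiling on the fraction. For $0<f<1$ and $\gamma\ge0$, define the increasing function
\begin{equation}
\ell_f(\gamma)=\begin{cases}
\sqrt{\gamma(2\pi-\gamma)},&\gamma\le\pi(1-\sqrt{1-f}),\\[1ex]
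\dfrac{\pi-(\pi-\gamma)\sqrt{1-f}}{\sqrt f},&\text{otherwise}.
\end{cases}
\end{equation}

\medskip\noindent
{\bf Theorem 3} (Minimum Time): Suppose that $f_g\le f$ throughout. Let $\gamma=\max_j|\gamma_j(T)|$, and let $\overline{\Delta H}$ be the time average of $\Delta H$. Then
\begin{align}
T&\ge\hbar\,\ell_f(\gamma)/\overline{\Delta H}&&\text{for cyclic evolutions},\label{cyc}\\
T&\ge\hbar\,\ell_f(2\gamma)/(2\overline{\Delta H})&&\text{for all evolutions}.\label{open}
\end{align}
For every target unitary, with its eigenphases taken in $[-\pi,\pi]$, each bound is attained using one auxiliary level per nonzero eigenphase.

\medskip\noindent
{\bf Proof:} Apply Theorem 1 with $v=\Delta H/\hbar$ and $\vartheta=\theta$, and put $L=\int v\,dt$. Let $r$ be admissible, with maximum $\mu$, so that $\sin^2\mu\le f$. The Cauchy-Schwarz inequality gives
\begin{equation}
\tan r\sqrt{v^2-\dot r^2}+|\dot r|\sqrt{\tan^2\mu-\tan^2r}\le v\tan\mu.\label{cs}
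\end{equation}
The substitution $\sin r=\sin\mu\sin\phi$ shows that
\begin{equation}
\int_0^\mu\sqrt{\tan^2\mu-\tan^2r}\,dr=\frac\pi2(\sec\mu-1).\label{int}
\end{equation}
In a cyclic evolution $r$ rises from $0$ to $\mu$ and returns. Therefore
\begin{equation}
\gamma\le L\tan\mu-\pi(\sec\mu-1)
\end{equation}
for the maximizing $r$. The derivative of the right side with respect to $\mu$ is $(L-\pi\sin\mu)\sec^2\mu$, so it is largest at $\sin\mu=\min(L/\pi,\sqrt f)$. Its value there is $\pi-\sqrt{\pi^2-L^2}$ if $L\le\pi\sqrt f$, and $[L\sqrt f-\pi(1-\sqrt{1-f})]/\sqrt{1-f}$ otherwise. Inverting gives $L\ge\ell_f(\gamma)$. For an open path only the rise is required, and the same calculation applies to $2L$ and $2\gamma$.

For attainment, take unit speed and this optimal $\mu$. Let $r$ rise according to
\begin{equation}
\sin r=\sin\mu\,\sin\frac{\tau}{\sin\mu},\qquad0\le\tau\le\frac\pi2\sin\mu,
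\end{equation}
and then stay at $\mu$. In the cyclic case, let it end with the mirror image of the rise. This profile gives equality in Eq.~(\ref{cs}), and Theorem 1(b) with $\vartheta=r$ produces the target. \hfill$\square$

\medskip
On the Bloch sphere, the optimal cyclic path leaves the pole along a half circle, follows the highest permitted latitude, and returns along another half circle. This is the classical shape for an isoperimetric problem with an obstacle. For $\gamma\le\pi(1-\sqrt{1-f})$ the middle stage is absent, and Eq.~(\ref{cyc}) is the bound of Ref.~\cite{hs}. For every larger $\gamma\le\pi$ it is strictly stronger.

The Hadamard, CNOT and Toffoli gates each have a single nontrivial eigenvalue, equal to $-1$. One auxiliary level suffices, and
\begin{equation}
T_{\min}=\frac{\pi\hbar}{\overline{\Delta H}\sqrt f}.
\end{equation}
Keeping the auxiliary population below one percent thus takes ten times the isoholonomic bound, and extra levels cannot shorten this time. If the global phase of the target is left free, Theorem 3 applies with $\gamma$ equal to half the length of the shortest arc containing its spectrum.

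\section{Quantum Metric and Shortest Loops}

The isoholonomic inequality for gates is usually stated for the Fubini-Study length
\begin{equation}
\mathcal L=\int_0^T\sqrt{\tfrac12\tr\dot P^2}\,dt=\int_0^T\|\dot V\|_2\,dt.
\end{equation}
With the eigenphases of the gate taken in $[-\pi,\pi]$, as they will be in this section, it reads $\mathcal L^2\ge\sum_j|\gamma_j|(2\pi-|\gamma_j|)$ \cite{son1}.

For a gate with one nontrivial eigenvalue, Theorem 3 already gives the minimum length $\ell_f(\gamma)$ for every $f$. Indeed, $\|\dot V\|_2\ge\|\dot V\|$, with equality for the optimal evolution. For general gates we have the following result, which is proved in the Appendix.

\medskip\noindent
{\bf Theorem 4} (Shortest Loop): Put $\gamma_f=\pi[(1-f)^{-1/2}-1]$. Every cyclic evolution with $f_g\le f$ satisfies
\begin{equation}
\mathcal L^2\ge\sum_{j:\,|\gamma_j|\ge\gamma_f}\ell_f(|\gamma_j|)^2.\label{fs}
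\end{equation}
If every nonzero eigenphase has $|\gamma_j|\ge\gamma_f$, the bound is attained using one auxiliary level for each.

\medskip
Since $\gamma_f\to0$ as $f\to0$, this determines the shortest loop for any fixed gate once the fraction is small enough. Each term in Eq.~(\ref{fs}) is strictly larger than the corresponding term of the isoholonomic inequality, and grows as $\gamma_j^2/f$ for small $f$.

\section{Conclusion}

We have determined which holonomies can be generated under arbitrary bounds on the energy uncertainty and on the largest Bargmann angle. Although the local law acquires a new term for subspaces, the attainable eigenphases are exactly those of a single qubit. This sharpens the speed limit of Ref.~\cite{pvs} and gives the exact trade-off between the duration of a holonomic gate and its peak auxiliary population.

Two questions remain open. Our bounds hold for any number of auxiliary levels, but we have shown that they are attained only when there is one level per nonzero eigenphase. We have also not determined the minimum Fubini-Study length for gates with several nonzero eigenphases, some of which lie below $\gamma_f$ in modulus.

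\section{Appendix}

\section{Proof of Lemma 1}

Since $P\dot V=0$, we have $\dot M=Z^\dagger\dot V$ with $Z=(1-P)\Psi_0$. Also $Z^\dagger Z=1-MM^\dagger$, so $Z=Z_0\sqrt{1-MM^\dagger}$ with $\|Z_0\|\le1$. Take $C=Z_0^\dagger\dot V$.

For a fixed unit vector $x$, write $\|M^\dagger x\|=\cos r_x$. Equation (\ref{Mdot}) gives $\|\dot M^\dagger x\|\le\|\dot V\|\sin r_x$. Hence $|\dot r_x|\le\|\dot V\|$ wherever $r_x>0$, and by continuity $r_x$ changes by at most $\int\|\dot V\|dt$ over any interval. The min-max principle transfers this property to each $\theta_j$. \hfill$\square$

\section{Proof of Lemma 2}

Part (ii) follows by differentiating Eq.~(\ref{W}). For part (i), put $Q=\sqrt{M^\dagger M-p^2}>0$ and $\Omega=-iW^\dagger\dot W$. Equation (\ref{W}) is equivalent to $M=W(Q-ip)$. Thus
\begin{equation}
X\equiv W^\dagger\dot M=i\Omega Q+p\Omega+\dot Q-i\dot p.
\end{equation}
With $\im X=(X-X^\dagger)/2i$, this gives
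\begin{equation}
\Omega Q+Q\Omega=2\dot p+2\im X.
\end{equation}
By Lemma 1,
\begin{equation}
XX^\dagger\le W^\dagger(1-MM^\dagger)W=1-p^2-Q^2.
\end{equation}
The positivity of $(X-iu)(X-iu)^\dagger$ gives $2u\im X\le XX^\dagger+u^2$. Using $1-p^2=\omega^2u^2$ and $\dot p=-\omega^2u$, we find
\begin{align}
u(\Omega Q+Q\Omega)&\le-(\omega^2-1)u^2-Q^2\nonumber\\
&\le-2u\sqrt{\omega^2-1}\,Q.
\end{align}
Take the expectation value in any eigenvector of $\Omega$ and divide by $2u\langle Q\rangle>0$. The eigenvalue is then at most $-\sqrt{\omega^2-1}$. \hfill$\square$

\section{Proof of Lemma 3}

Take $\delta$ so small that $\max\theta+2\delta<\pi/2$ and $\sin(\max\theta+\delta)+\delta<1$. Choose nodes $0=\tau_0<\dots<\tau_K=L$ with spacing at most $\delta$. Minimize
\begin{equation}
\int_0^L(\dot w^2+e^{-2w})\,d\tau
\end{equation}
over $w\in H^1(0,L)$, subject to $e^{w(\tau_k)}\le\sin(\theta(\tau_k)+\delta)$ at all nodes. A minimizing sequence has $\dot w$ bounded in $L^2$. It is bounded above by the constraints and below by the term $e^{-2w}$, so a minimizer exists.

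Call a node active if its constraint is an equality. The active nodes cut $[0,L]$ into arcs, and on each arc $\ddot w=-e^{-2w}$. At an inactive endpoint of $[0,L]$, the natural boundary condition gives $\dot w=0$. At an active node, downward variations are allowed and give $\dot w(\tau_k^+)\ge\dot w(\tau_k^-)$, where $\dot w$ is set to zero outside $[0,L]$. For $u=e^w$ this is property (ii).

On each arc, $\dot w^2-e^{-2w}$ is a constant $b$, so that
\begin{equation}
\dot u^2=1+bu^2,\qquad\ddot u=bu.
\end{equation}
We claim that $b\le-1$ and $u<1$.

Suppose first that $\dot u$ vanishes at some point of the closed arc. Then $b=-u^{-2}$ at that point, and $|\dot u|\le1$ on the arc. The point lies within $\delta$ of a node on the arc, so $u<1$ there by the choice of $\delta$. Hence $b<-1$ and $u\le(-b)^{-1/2}<1$ on the arc.

Otherwise both ends of the arc are active and $u$ is monotone, so again $u<1$. The function $r=\arcsin u$ obeys $\dot r^2=(1+bu^2)/(1-u^2)$. If $b>-1$, then $|\dot r|>1$ on the whole arc. This is impossible, because $r=\theta+\delta$ at both ends and $|\dot\theta|\le1$. The claim follows.

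Writing $b=-\omega^2$, we obtain $|\dot r|\le1$ and
\begin{equation}
u=\omega^{-1}\sin\chi,\quad p=\cos\chi,\quad\chi=\omega\tau+\chi_0\in(0,\pi).
\end{equation}
This is property (i). Every point lies within $\delta/2$ of a node, so $r\le\theta+2\delta$.

At each end of an arc, either $p=0$ or $|p|\le\cos r=\cos(\theta+\delta)$. Thus
\begin{equation}
\theta+\delta\le\chi\le\pi-\theta-\delta
\end{equation}
at both ends. Since $\omega\ge1$, both $\chi-\theta$ and $\chi+\theta$ are nondecreasing. The first inequality therefore propagates from the left end, and the second from the right end. This proves property (iii). \hfill$\square$

\section{Growth of Eigenphases}

The proof of Theorem 1 uses the following standard fact. Let $W$ be an absolutely continuous unitary path starting at $1$, with $\Omega=-iW^\dagger\dot W\le m$ for an integrable real function $m$. Then the eigenphases of $W$ can be followed continuously from zero so that none exceeds $\int m$.

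After multiplying $W$ by $e^{-i\int m}$, we may assume $m=0$. Near any instant, a further constant phase ensures that $-1$ is not an eigenvalue. The Hermitian matrix $Y=i(1-W)(1+W)^{-1}$ then has eigenvalues $\tan(\phi_j/2)$, where the $\phi_j$ are the eigenphases, and
\begin{equation}
\dot Y=2(1+W^\dagger)^{-1}\Omega(1+W)^{-1}\le0.
\end{equation}
Its ordered eigenvalues are thus nonincreasing. Finitely many such intervals cover the path. \hfill$\square$

\section{Proof of Fractional Contributions in Eq.~(\ref{nalaw})}

Write $c_j=\cos\theta_j$, $s_j=\sin\theta_j$ and $d\bar\xi=-i(\bar\Psi E)^\dagger d(\bar\Psi E)$. The $j$th column of $\Psi E$ is $c_j$ times that of $\Psi_0UE$ plus $s_j$ times that of $\bar\Psi E$. Since $\Psi_0^\dagger\bar\Psi=0$ and $c_jdc_j+s_jds_j=0$,
\begin{equation}
-i[(\Psi E)^\dagger d(\Psi E)]_{jk}=c_jc_k\,d\xi_{jk}+s_js_k\,d\bar\xi_{jk}.
\end{equation}
The matrices $-i(\Psi E)^\dagger d(\Psi E)$, $d\xi$ and $d\bar\xi$ are $d\Phi_D$, $d\Phi$ and $d\bar\Phi$ in the eigenbasis of $\Theta$, each shifted by the same term $-iE^\dagger dE$. This term cancels in differences, so
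\begin{equation}
(d\Phi_G)_{jk}=(1-c_jc_k)\,d\xi_{jk}-s_js_k\,d\bar\xi_{jk}.
\end{equation}
Now use $1-c_jc_k=s_js_k+2\sin^2[(\theta_j-\theta_k)/2]$. \hfill$\square$

\section{Proof of Theorem 4}

Parametrize the loop on $[0,1]$ with $\|\dot V\|_2=\mathcal L$. Put $\Omega=-i\Gamma^\dagger\dot\Gamma$ and $B=\Gamma^\dagger C$. By Lemma 1, $\|B\|_2\le\mathcal L$ and
\begin{equation}
\sqrt{1-|M|^2}\,B=i\Omega|M|+\tfrac{d}{dt}|M|.
\end{equation}
We use first-order perturbation theory \cite{kato}. At almost every time, $|M|$ has an eigenbasis in which the diagonal entries of $d|M|/dt$ are $\dot c_j$. In this basis,
\begin{equation}
i(c_j+c_k)\Omega_{jk}=s_jB_{jk}-s_k\overline{B_{kj}},\quad s_j\re B_{jj}=-s_j\dot\theta_j.
\end{equation}
Let $B'$ be $B$ with the real parts of its diagonal removed. The first relation still holds for $B'$. Since $\dot\theta_j=0$ almost everywhere on the set where $\theta_j=0$, the second gives $\|B'\|_2^2\le\mathcal L^2-\sum_j\dot\theta_j^2$.

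For any Hermitian $A$, it follows that
\begin{align}
2\tr A\Omega&=4\im\sum_{jk}\frac{s_jA_{kj}B'_{jk}}{c_j+c_k}\nonumber\\
&\le\|B'\|_2^2+\sum_{jk}\frac{2(s_j^2+s_k^2)}{(c_j+c_k)^2}|A_{jk}|^2.
\end{align}
The coefficients obey
\begin{equation}
\frac{2(s_j^2+s_k^2)}{(c_j+c_k)^2}\le\frac{4}{(c_j+c_k)^2}-1\le\frac{\tan^2\theta_j+\tan^2\theta_k}{2}.
\end{equation}
If $a_1\ge\dots\ge a_n$ are the singular values of $A$, von Neumann's trace inequality therefore gives
\begin{equation}
2\tr A\Omega\le\mathcal L^2+\sum_j(a_j^2\tan^2\theta_j-\dot\theta_j^2).\label{point}
\end{equation}

Let $\sin^2\theta_f=f$ and order the eigenphases of the gate by decreasing modulus. Choose $a_j=\ell_f(|\gamma_j|)\cot\theta_f$ if $|\gamma_j|\ge\gamma_f$, and $a_j=0$ otherwise.

The eigenphases of $\Gamma(t)$ have Lipschitz branches $\phi_j(t)$ that start at zero and end at $\gamma_j$ modulo $2\pi$. In particular, $|\phi_j(1)|\ge|\gamma_j|$. At almost every time, $\dot\phi_j=g_j^\dagger\Omega g_j$ for an orthonormal eigenbasis $g_j$ of $\Gamma$. We take $A=\sum_j\operatorname{sgn}\phi_j(1)\,a_jg_jg_j^\dagger$. The integral of the left side of Eq.~(\ref{point}) is then at least $2\sum_ja_j|\gamma_j|$.

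Each $\theta_j$ rises from zero to a maximum $\mu_j\le\theta_f$ and returns. The inequality between arithmetic and geometric means gives
\begin{equation*}
\dot\theta_j^2+a_j^2(\tan^2\mu_j-\tan^2\theta_j)\ge2a_j|\dot\theta_j|\sqrt{\tan^2\mu_j-\tan^2\theta_j}.
\end{equation*}
Together with Eq.~(\ref{int}), this yields
\begin{equation*}
\int_0^1(a_j^2\tan^2\theta_j-\dot\theta_j^2)\,dt\le a_j^2\tan^2\mu_j-2\pi a_j(\sec\mu_j-1).
\end{equation*}
The right side is convex in $\sec\mu_j$ and vanishes at $\mu_j=0$. For $a_j>0$, it is nonnegative at $\mu_j=\theta_f$, because $a_j(1+\sec\theta_f)=\pi+\pi|\gamma_j|/\gamma_f\ge2\pi$. We may thus replace $\mu_j$ by $\theta_f$, and obtain
\begin{equation}
\mathcal L^2\ge\sum_j\big[2a_j(|\gamma_j|+\gamma_f)-a_j^2\tan^2\theta_f\big].
\end{equation}
For $|\gamma_j|\ge\gamma_f$, the second branch of $\ell_f$ applies, so $|\gamma_j|+\gamma_f=\ell_f(|\gamma_j|)\tan\theta_f$. The $j$th term therefore equals $\ell_f(|\gamma_j|)^2$, which proves Eq.~(\ref{fs}).

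For attainment, run the optimal two-level evolution of Theorem 3 for each nonzero eigenphase in its own plane, at the constant speed $\ell_f(|\gamma_j|)$ on $[0,1]$. Then $f_g\le f$ and $\mathcal L^2=\sum_j\ell_f(|\gamma_j|)^2$. \hfill$\square$

\end{document}
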